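# One output bit can cost $n/2+\Theta(\sqrt n)$ quantum queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Dam's oracle interrogation reads $n$ input bits with $n/2+O(\sqrt n)$ quantum queries, and therefore computes any Boolean function at that cost. Parity shows that the term $n/2$ is needed. The term $\sqrt n$ is needed to output the whole input, but for a single output bit the best lower bound on the overhead above $n/2$ has been $\Omega(n^{1/3})$.

We show that the overhead of the hardest Boolean function is $\Theta(\sqrt n)$ for every fixed error $0<\epsilon<1/10$, and $\Theta(\sqrt{n\log(1/\epsilon)})$ throughout $2^{-n}\le\epsilon\le1/13$. The latter holds even when the input is uniformly random. In the other direction, we compute every Boolean function on a uniformly random input with success probability above $0.69$ using only $\lceil n/2\rceil$ queries, which is optimal. Both proofs handle monomials in order of degree, an ordering that also appears in the polarization argument of Abbe and Ye for Reed-Muller codes.

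## I. Introduction

It has been known since 1998 that every Boolean function of $n$ bits can be computed with bounded error using $n/2+O(\sqrt n)$ quantum queries [2]. Whether the second term is needed was recently decided for symmetric functions. At small constant error, their largest overhead above $n/2$ is $\Theta(n^{1/3})$ [3]. For general Boolean functions, this leaves the overhead between $n^{1/3}$ and $n^{1/2}$.

The algorithm of [2] recovers the entire input and then evaluates the function. For recovering the input it is exactly optimal [4]. However, it makes no use of the fact that only one bit is wanted.

Algorithms designed for a particular function can do better. Parity takes exactly $\lceil n/2\rceil$ queries [5], [6], and the Hamming weight takes $n/2+O(n^{1/3})$ [3]. This raises two questions:

1. Does some Boolean function need the full overhead?
2. Can any algorithm that works for all functions avoid it?

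### A. Recent progress

Most lower bounds stop at $n/2$. Ambainis [7] showed that almost all functions need $n/4-o(n)$ queries. Ambainis, Bačkurs, Smotrovs and de Wolf [8] raised this to $n/2-o(n)$. Approximate degree cannot give more than $n/2$, since $T$ queries yield a polynomial of degree $2T$ and every function has degree at most $n$.

The closest earlier work is that of Deng, Hao, Lin, Liu, Mirrokni, Shao and Woodruff [3]. They give explicit symmetric functions that need $n/2+\Omega(n^{1/3})$ queries at a fixed positive error. Their matching algorithm shows that a larger lower bound requires a nonsymmetric function.

Reed-Muller codes have lately been useful for another question near degree $n/2$. Anthony [9] used their behaviour under erasures to determine the threshold degree of almost all Boolean functions.

### B. This paper

We answer the first question positively for every fixed error below $1/10$. We also answer the second positively, for uniformly random inputs and the customary error $1/3$.

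The amplitudes of a $T$-query algorithm are codewords of the real Reed-Muller code of order $T$. Abbe and Ye [1] study the binary version of this code by sorting the monomials into layers of equal degree. They follow the conditional information of each coefficient given the previous ones, apply a two-by-two transform layer by layer, and use the fact that a few layers contain few of the monomials. Our arguments resemble theirs in these respects, although none of their theorems is invoked.

For the lower bound, a two-by-two transform confines the useful information to the central layers. For the algorithm, we process each layer as soon as the queries have produced it. The success probability is then controlled by conditional mutual informations, whose sum is fixed by the chain rule.

Several other ingredients are known:

- Lemma 1 is a restricted invertibility statement in the line of Bourgain and Tzafriri [10]. Its bound is due to Ravichandran [12]. We include a proof by the barrier method of [11].
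- Halving the number of queries in Theorem 4 is the device behind the characterization of Arunachalam, Briët and Palazuelos [13].
- Realizing a triangular contraction one step at a time is standard in systems theory [14], as is triangular factorization in the theory of nest algebras [15].

## II. Background

### A. Quantum queries

Inputs are $x\in\{-1,1\}^n$. Put $N=2^n$ and $x_0=1$. A query multiplies each basis state by one of $x_0,\dots,x_n$, the index being determined by the basis state. Between queries the algorithm applies isometries that do not depend on $x$.

For $f:\{-1,1\}^n\to\{-1,1\}$, let $Q_\epsilon(f)$ be the least number of queries that gives error at most $\epsilon$ on every input. Define $\overline Q_\epsilon(f)$ in the same way, with the error averaged over a uniform input. In both cases the bound on the number of queries holds on every run. We study
$$
M_\epsilon(n)=\max_fQ_\epsilon(f),\qquad \overline M_\epsilon(n)=\max_f\overline Q_\epsilon(f).
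$$

Write
$$
R_T=2^{-n}\sum_{j\le T}\binom nj,\qquad \eta_T=1-R_T .
$$
We use two standard facts.

- The probability of any given output of a $T$-query algorithm is a sum of squares of real polynomials in $x$ of degree at most $T$ [5].
- There is a $T$-query algorithm that outputs $x$ with probability $R_T$, for every $x$ [2].

The second fact and Hoeffding's inequality give
$$
\overline M_\epsilon(n)\le M_\epsilon(n)\le \frac n2+\sqrt{\frac n2\ln\frac1\epsilon}+1. \tag{1}
$$

### B. The degree ordering

For $S\subseteq[n]$ let $\chi_S(x)=\prod_{i\in S}x_i$. We work in $\mathbb R^N$, with coordinates indexed by subsets of $[n]$. The sets of size $j$ form the $j$-th *layer*. Let $P_T$ be the coordinate projection onto the layers $j\le T$. In particular $P_T=0$ for $T<0$ and $P_T=I$ for $T\ge n$.

The vectors
$$
v_x=N^{-1/2}\big(\chi_S(x)\big)_{S\subseteq[n]}
$$
form an orthonormal basis. We identify a function $q$ with $\sum_xq(x)v_x$. The range of $P_T$ then consists of the polynomials of degree at most $T$. Multiplication by a Boolean function $g$ is the symmetric orthogonal matrix
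$$
G=\sum_xg(x)v_xv_x^{\mathsf T}. \tag{2}
$$

For an operator $X$ and a set $B$ of inputs, let $X[B]$ be the matrix $(\langle v_x,Xv_y\rangle)_{x,y\in B}$. Matrix norms are operator norms, and a *contraction* is a matrix of norm at most $1$.

**Definition 1 (Delay).** Let $d\ge0$ be an integer. A real matrix $C$ indexed by subsets of $[n]$ has *delay $d$* if $C(A,S)=0$ whenever $|S|>|A|+d$.

Fix a total order $<$ on the subsets that lists smaller sets first. Every lower triangular matrix in this order has delay $0$.

## III. Main results

**Theorem 1 (The overhead is necessary).** For every fixed $0<\epsilon<1/10$,
$$
M_\epsilon(n)=n/2+\Theta(\sqrt n).
$$
For fixed $0<\epsilon<1/12$, the same holds for $\overline M_\epsilon(n)$.

The dependence on $\epsilon$ in (1) is also of the right order.

**Theorem 2 (All small errors).** For every integer $T$ with $n/2\le T\le n-2$, there is a Boolean function on which every $T$-query algorithm has average error at least $\eta_T^2/72$. Moreover, for large $n$ and uniformly in $2^{-n}\le\epsilon\le1/13$, both $M_\epsilon(n)$ and $\overline M_\epsilon(n)$ equal
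$$
n/2+\Theta\big(\sqrt{n\log(1/\epsilon)}\big).
$$

For uniform inputs, some restriction on the error is unavoidable.

**Theorem 3 (No overhead at larger error).** Every Boolean function of $n$ bits can be computed with $\lceil n/2\rceil$ queries and average success probability at least
$$
\frac12+\frac1{3\sqrt3}>0.69 .
$$
Consequently $\overline M_\epsilon(n)=\lceil n/2\rceil$ for all $n\ge1$ and all $0.31\le\epsilon<1/2$.

Section VII treats functions with a few output bits, and worst-case inputs with small advantage.

## IV. Proof outline

We begin with the lower bound. It suffices to find a set $B$ of constant density on which no polynomial of degree $T$ can concentrate. An algorithm that accepts often on $B$ must then also accept often outside $B$.

We look for $B$ among the even inputs, meaning those with $\chi_{[n]}(x)=1$. Pair the coefficient of $S$ with that of its complement. Their sum describes a function on the even inputs, and their difference describes it on the odd inputs.

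Suppose the function has degree at most $T$. Outside the layers $n-T,\dots,T$, one coefficient of each pair is zero, so the pair contributes equally to the two halves of the cube. Only the central layers can favour the even half. When $T\le n/2+c\sqrt n$, they hold an $O(c)$ fraction of all sets.

Because this fraction is small, we can choose half of the even inputs so that any function in the central layers has at most about $1/2$ of its squared norm on them. Every polynomial of degree $T$ then has at most about $3/4$ of its squared norm on a set of density $1/4$. This gives the constants $1/10$ and $1/12$.

We turn to the algorithm. The amplitude $\chi_S(x)$ is ready after $|S|$ queries. Oracle interrogation waits until almost all amplitudes are ready, and that wait is the overhead. We instead use each layer when it arrives.

**Theorem 4 (Successive algorithm).** Let $C$ be a contraction with delay $d$. There is an algorithm with $\lceil(n+d)/2\rceil$ queries and output in $\{-1,1\}$ whose expected output on $x$ is
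$$
\chi_{[n]}(x)\,\langle v_x,Cv_x\rangle .
$$

To compute $f$, we would like to take for $C$ the matrix $G$ in (2) with $g=f\chi_{[n]}$. This matrix need not have delay $0$. It always correlates with a contraction that does.

**Theorem 5.** For every real symmetric orthogonal $N\times N$ matrix $G$, there is a lower triangular contraction $C$ with
$$
\operatorname{tr}(GC)\ge\frac{2}{3\sqrt3}\,N .
$$

Here is how the chain rule enters. Let $\Phi$ be the lower triangular matrix with $\Phi+\Phi^{\mathsf T}=2G$. Send independent standard Gaussian coefficients $U_A$ through the channel $Y=\Phi U+rZ$, where $Z$ is standard Gaussian noise. Put
$$
I_A=I(U_A;Y\mid U_{<A}).
$$
These are Gaussian counterparts of the quantities followed in [1]. We construct $C$ with $\operatorname{tr}(GC)\ge r\sum_A\sinh I_A$.

The individual terms depend on $f$ in a complicated way. Their sum $\sum_AI_A=I(U;Y)$ is a log-determinant, and it has a lower bound that does not depend on $f$. Convexity finishes the proof.

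## V. Conclusion

At small error, the hardest Boolean function has the same order of overhead as reading the whole input. On uniform inputs the overhead disappears once the error reaches $0.31$.

Three questions are not settled here.

- We do not determine the order of $M_\epsilon(n)-n/2$ for fixed $1/10\le\epsilon<1/2$, a range that includes $1/3$. By Theorem 3, a lower bound at error $1/3$ would need a nonuniform distribution.
- Our hard functions come from a greedy selection. We do not know whether they can be evaluated in polynomial time.
- For $n/2\le T\le n-2$, the least error that $T$ queries achieve for all functions lies between $\eta_T^2/72$ and $\eta_T$. We do not know the correct exponent.

## VI. Proofs

### A. Three technical lemmas

**Lemma 1 (Selection; see [12]).** Let $\Pi$ be an $m\times m$ orthogonal projection of rank $\rho m>0$. Let $pm$ be a positive integer, with $p+\rho<1$. Then $\Pi$ has a principal submatrix of size $pm$ and norm at most
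$$
\lambda(p,\rho)=p+\rho-2p\rho+2\sqrt{p(1-p)\rho(1-\rho)}
=1-\Big(\sqrt{(1-p)(1-\rho)}-\sqrt{p\rho}\Big)^2 .
$$

*Proof.* Fix $\phi>0$. Call $b$ a *barrier* for a symmetric matrix $X$ if $bI-X$ is positive definite and $\operatorname{tr}(bI-X)^{-1}\le\phi$. Suppose $X$ has size at least $2$ and barrier $b$. We claim that deleting a suitable index leaves a matrix with barrier $b'=b-1/\phi$.

Since $\phi>1/(b-\lambda_{\max}(X))$, the matrix $b'I-X$ is positive definite, and so are its principal submatrices. Let $K=(b'I-X)^{-1}$ have eigenvalues $k_j$. By Cauchy-Schwarz,
$$
\phi\ge\operatorname{tr}(bI-X)^{-1}=\sum_j\frac{k_j}{1+k_j/\phi}\ge\frac{(\operatorname{tr}K)^2}{\operatorname{tr}K+\operatorname{tr}(K^2)/\phi}.
$$
Rearranging gives
$$
\operatorname{tr}K-\frac{\operatorname{tr}(K^2)}{\operatorname{tr}K}\le\phi .
$$

Let $X^{(i)}$ be $X$ with index $i$ deleted. The Schur complement formula gives
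$$
\operatorname{tr}(b'I-X^{(i)})^{-1}=\operatorname{tr}K-\frac{(K^2)_{ii}}{K_{ii}} .
$$
Some $i$ satisfies $(K^2)_{ii}/K_{ii}\ge\operatorname{tr}(K^2)/\operatorname{tr}K$. This proves the claim.

Start from $X=\Pi$, any $b>1$, and
$$
\phi=\operatorname{tr}(bI-\Pi)^{-1}=m\,\frac{b-1+\rho}{b(b-1)} .
$$
Write $y=b-1+\rho$. After $(1-p)m$ deletions, the remaining positive semidefinite matrix has norm at most
$$
b-\frac{(1-p)m}{\phi}=p+\rho-2p\rho+py+\frac{(1-p)\rho(1-\rho)}{y}.
$$
Take $y=\sqrt{(1-p)\rho(1-\rho)/p}$. The condition $p+\rho<1$ gives $y>\rho$, so $b>1$ as required. The resulting bound is $\lambda(p,\rho)$. ∎

**Lemma 2 (Central layers).** Let $n/2\le T\le n$. Let $\Pi$ project onto the layers $n-T,\dots,T$, and put $\rho=\operatorname{rank}(\Pi)/N$. Then
$$
0<\rho\le\frac{2T-n+1}{\sqrt n}.
$$
Let $E$ be the set of even inputs or the set of odd inputs. Then $\Pi[E]$ is an orthogonal projection with all diagonal entries equal to $\rho$, and
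$$
P_T[E]=\tfrac12\big(I+\Pi[E]\big). \tag{3}
$$

*Proof.* There are $2T-n+1$ central layers. Each contains at most $\binom n{\lfloor n/2\rfloor}\le N/\sqrt n$ sets, which gives the bound on $\rho$.

Multiplication by $\chi_{[n]}$ exchanges the coordinates $S$ and $S^c$, so it commutes with $\Pi$. Thus $\Pi$ preserves the functions supported on $E$, and $\Pi[E]$ is a projection. Every coordinate of $v_x$ has square $1/N$, so $\langle v_x,\Pi v_x\rangle=\rho$.

If $q$ is supported on $E$, its coordinates at $S$ and $S^c$ have equal squares. The projection $P_T$ keeps both when $S$ is central, and exactly one otherwise. Hence
$$
\langle q,P_Tq\rangle=\tfrac12\big(\|q\|^2+\langle q,\Pi q\rangle\big),
$$
which is (3). ∎

**Lemma 3 (From norms to errors).** Let $|B|=pN$, and suppose $\|P_T[B]\|\le\lambda$ with $1/2\le\lambda<1$. Put $\gamma=(1-\lambda)/\lambda$. Let $f$ equal $-1$ exactly on $B$. Every $T$-query algorithm for $f$ has average error at least $\gamma p$, and worst-case error at least
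$$
\frac{\gamma p}{1-p+\gamma p}.
$$

*Proof.* Let $D$ be multiplication by the indicator of $B$. Then
$$
\|P_TDP_T\|=\|DP_TD\|=\|P_T[B]\|\le\lambda .
$$
So every real polynomial $q$ of degree at most $T$ satisfies $\sum_{x\in B}q(x)^2\le\lambda\sum_xq(x)^2$.

The probability $a(x)$ of output $-1$ is a sum of squares of such polynomials. Therefore
$$
\sum_{x\notin B}a(x)\ge\gamma\sum_{x\in B}a(x). \tag{4}
$$
Since $\gamma\le1$ and $a\le1$, the average error is
$$
\frac1N\Big(|B|-\sum_{x\in B}a(x)+\sum_{x\notin B}a(x)\Big)
\ge\frac1N\Big(|B|-(1-\gamma)\sum_{x\in B}a(x)\Big)\ge\gamma p .
$$
If the error is at most $\epsilon$ on every input, then (4) gives $(1-p)\epsilon\ge\gamma p(1-\epsilon)$. This is the second bound. ∎

### B. Proof of Theorem 1

The upper bound is (1). For the lower bound, fix $0<c<1/12$ and let $T=\lfloor n/2+c\sqrt n\rfloor$. For large $n$ we have $T\ge n/2$, and Lemma 2 gives $\rho\le3c<1/4$.

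Let $E$ be the even inputs. The projection $\Pi[E]$ has rank $\rho|E|$. Lemma 1 with $p=1/2$ gives $B\subseteq E$ with $|B|=N/4$ and
$$
\|\Pi[B]\|\le\tfrac12+\sqrt{\rho(1-\rho)}\le\tfrac12+\sqrt\rho .
$$
By (3), $\|P_T[B]\|\le\frac34+\frac12\sqrt\rho$.

Now apply Lemma 3 with density $1/4$ and $\gamma=(1-2\sqrt\rho)/(3+2\sqrt\rho)$. The average error and the worst-case error of any $T$-query algorithm are at least
$$
\frac{1-2\sqrt\rho}{12+8\sqrt\rho}\qquad\text{and}\qquad\frac{1-2\sqrt\rho}{10+4\sqrt\rho},
$$
respectively. As $\rho\to0$ these tend to $1/12$ and $1/10$. If $c$ is small enough in terms of $\epsilon$, the relevant bound exceeds $\epsilon$, so more than $T$ queries are needed. ∎

### C. Proof of Theorem 2

Write $\eta=\eta_T$. The range of $T$ ensures that $\eta\le1/2$ and that $\eta N$ is an integer at least $2$. Put $p=\lfloor\eta N/2\rfloor/N$, so that $\eta/3\le p\le\eta/2$.

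Apply Lemma 1 to the matrix of $P_T$ in the basis $(v_x)$, which has rank $(1-\eta)N$. We obtain a set $B$ of density $p$ with
$$
1-\|P_T[B]\|\ge\Big(\sqrt{(1-p)\eta}-\sqrt{p(1-\eta)}\Big)^2
\ge(1-\eta)\,\eta\,\big(1-2^{-1/2}\big)^2\ge\frac\eta{24}.
$$
Lemma 3 with $\lambda=1-\eta/24$ gives average error at least $\eta^2/72$. This is the first statement.

For the second statement, the upper bound is again (1). For the lower bound, the usual entropy estimate for binomial coefficients gives
$$
2^{-n}\binom n{n/2+t}\ge\frac{e^{-4t^2/n}}{\sqrt{2n}}
$$
whenever $n/2+t$ is an integer strictly between $0$ and $n$.

Let $T=n/2+s$ with $0\le s\le n/4$. Summing over the $\lfloor\sqrt n\rfloor$ layers just above $T$ gives, for large $n$,
$$
\eta_T\ge\tfrac12e^{-4(s+\sqrt n)^2/n}\ge e^{-9-8s^2/n}.
$$
Hence $\eta_T^2/72\ge e^{-23-16s^2/n}$.

Suppose $2^{-n}\le\epsilon\le e^{-46}$, and take
$$
T=\Big\lfloor \frac n2+\frac16\sqrt{n\ln(1/\epsilon)}\Big\rfloor .
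$$
Then $0\le s\le n/4$, and
$$
23+\frac{16s^2}{n}\le\Big(\frac12+\frac49\Big)\ln\frac1\epsilon<\ln\frac1\epsilon .
$$
Thus $\eta_T^2/72>\epsilon$, and $\overline M_\epsilon(n)>T$.

If $e^{-46}\le\epsilon\le1/13$, then $\ln(1/\epsilon)\le46$. In this case it suffices to use $\overline M_\epsilon(n)\ge\overline M_{1/13}(n)$ and Theorem 1. ∎

### D. Proof of Theorem 4

Put $\ell=n+d$. We first write the desired expectation as a product containing $\ell$ queries, and then halve their number.

*Applying $C$ one layer at a time.* The delay condition says that $P_{t-d}C=P_{t-d}CP_t$. Since $C$ is a contraction, $P_t-C^{\mathsf T}P_{t-d}C$ is positive semidefinite. Let $\Delta_t$ be its square root, so that $\Delta_{-1}=0$.

For $u\in\mathbb R^N$ and $0\le t\le\ell$, put
$$
u_t=(P_t-P_{t-1})u,\qquad y_t=(P_{t-d}-P_{t-d-1})Cu .
$$
Subtracting the identities $\|\Delta_ju\|^2=\|P_ju\|^2-\|P_{j-d}Cu\|^2$ for $j=t$ and $j=t-1$ gives
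$$
\|\Delta_tu\|^2+\|y_t\|^2=\|\Delta_{t-1}u\|^2+\|u_t\|^2 .
$$
This holds for every $u$. Therefore
$$
(\Delta_{t-1}u,\;u_t)\longmapsto(\Delta_tu,\;y_t) \tag{5}
$$
is a well-defined linear isometry on the subspace of pairs of the form on the left.

Take the direct sum of three copies of $\mathbb R^N$, called the input, the memory and the output. Define a contraction $W_t$ on it as follows. On the sum of input layer $t$, the memory and output layer $t-d$, it is the map (5), extended by zero on the orthogonal complement of its domain. On all other coordinates it is the identity. The matrix $W_t$ does not depend on $x$.

*The queries.* For $1\le t\le\ell$, define a diagonal operator $D_t(x)$ as follows.

- If $t\le|S|$, it multiplies input coordinate $S$ by $x_i$, where $i$ is the $t$-th element of $S$.
- If $t>|A|+d$, it multiplies output coordinate $A$ by $x_i$, where $i$ is the $(t-|A|-d)$-th element of $A^c$.
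- It leaves every other coordinate unchanged.

Each $D_t(x)$ costs one query.

Let $\alpha$ and $\beta$ be the unit vectors with all entries $N^{-1/2}$ in the input and in the output, respectively. Apply $W_0,D_1,W_1,\dots,D_\ell,W_\ell$ in turn to $\alpha$.

Just before $W_t$ acts, input layer $t$ holds layer $t$ of $v_x$. By induction, just after $W_t$ acts, the memory holds $\Delta_tv_x$ and output layer $t-d$ holds that layer of $Cv_x$. The remaining queries multiply output coordinate $A$ by $\chi_{A^c}(x)$. Hence
$$
\langle\beta,W_\ell D_\ell\cdots W_1D_1W_0\alpha\rangle
=N^{-1/2}\sum_A\chi_{A^c}(x)(Cv_x)_A
=\chi_{[n]}(x)\langle v_x,Cv_x\rangle. \tag{6}
$$

*Halving.* Let $k=\lceil\ell/2\rceil$. The left side of (6) equals $\langle\psi_1,\psi_0\rangle$, where
$$
\psi_0=W_kD_k\cdots W_1D_1W_0\alpha,\qquad
\psi_1=D_{k+1}W_{k+1}^{\mathsf T}\cdots D_\ell W_\ell^{\mathsf T}\beta .
$$
Replace each contraction $W$ in these products by the isometry
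$$
\xi\mapsto W\xi\oplus(I-W^{\mathsf T}W)^{1/2}\xi .
$$
Each second component is placed in its own new orthogonal subspace and is not touched again. We obtain two unit vectors with the same inner product as before, each prepared with at most $k$ queries.

Run the two preparations in equal superposition, controlled by one qubit. A single query serves both branches. Measure the control qubit in the Hadamard basis and output the sign. The expected output is the inner product (6). ∎

### E. Proof of Theorem 5

Let $\Phi$ be lower triangular with $\Phi+\Phi^{\mathsf T}=2G$, and put $r=2/3$. The matrix
$$
H=r^2I+\Phi^{\mathsf T}\Phi
$$
is positive definite. Cholesky factorization, starting from the last index, gives $H=L^{\mathsf T}L$ with $L$ lower triangular and with positive diagonal entries $\ell_A$.

Define $C=\Phi L^{-1}$. This matrix is lower triangular, and
$$
C^{\mathsf T}C+r^2(L^{-1})^{\mathsf T}L^{-1}=I .
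$$
Thus $C$ is a contraction. Also $\|L^{-1}\|\le1/r$, so $\ell_A\ge r$ for all $A$.

Put $I_A=\ln(\ell_A/r)\ge0$. These are the conditional mutual informations of Section IV, since the variance of $U_A$ given $Y$ and $U_{<A}$ is $r^2/\ell_A^2$. The chain rule is the identity
$$
\sum_AI_A=\tfrac12\ln\det(H/r^2). \tag{7}
$$

To bound the determinant, note that
$$
H\pm2rG=(rI\pm\Phi)^{\mathsf T}(rI\pm\Phi)\succeq0 .
$$
So $2rH^{-1/2}GH^{-1/2}$ is a contraction. As $|\det G|=1$, it follows that $\det H\ge(2r)^N$. By (7),
$$
\frac1N\sum_AI_A\ge\tfrac12\ln\frac2r=\tfrac12\ln3. \tag{8}
$$

Next we compute the trace. We have $\Phi^{\mathsf T}\Phi L^{-1}=L^{\mathsf T}-r^2L^{-1}$, and $\Phi^2L^{-1}$ is a product of lower triangular matrices. Therefore
$$
2\operatorname{tr}(GC)=\operatorname{tr}(\Phi^{\mathsf T}\Phi L^{-1})+\operatorname{tr}(\Phi^2L^{-1})
=\sum_A\Big(\ell_A-\frac{r^2}{\ell_A}+\frac{\Phi(A,A)^2}{\ell_A}\Big)
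\ge2r\sum_A\sinh I_A .
$$
The function $\sinh$ is increasing and convex on $[0,\infty)$. By (8),
$$
\frac1N\operatorname{tr}(GC)\ge r\sinh\big(\tfrac12\ln3\big)=\frac2{3\sqrt3}.
$$
∎

### F. Proof of Theorem 3

Let $g=f\chi_{[n]}$ and let $G$ be as in (2). Apply Theorem 5 in the degree ordering. The resulting contraction $C$ has delay $0$, so Theorem 4 gives an algorithm with $\lceil n/2\rceil$ queries. Its average success probability is
$$
\frac12+\frac1{2N}\sum_xg(x)\langle v_x,Cv_x\rangle
=\frac12+\frac{\operatorname{tr}(GC)}{2N}\ge\frac12+\frac1{3\sqrt3}.
$$

With fewer than $n/2$ queries, the expected output is a polynomial of degree less than $n$. It is orthogonal to parity, so the average error on parity is exactly $1/2$. This gives the matching lower bound. ∎

## VII. Additional results

We add two results about errors beyond the range of Theorem 1. The first allows a few output bits. The second keeps one output bit and requires a small advantage on every input.

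### A. A few output bits

**Theorem 6.**

1. There is $c>0$ such that, for large $n$, some function with three output bits needs more than $n/2+c\sqrt n$ queries for average error $1/3$.
2. For all $k\ge1$ and $0\le T\le n$, there is a function with at most $k$ values on which every $T$-query algorithm has average success probability at most $(\sqrt{R_T}+k^{-1/2})^2$.

By the second part, the success probability $R_T$ of oracle interrogation is optimal up to $o(1)$ as soon as the number of output bits tends to infinity, however slowly.

### B. Small advantage on every input

With $\lceil n/2\rceil+s$ queries, oracle interrogation guarantees success probability $1/2+O((s+1)/\sqrt n)$. The successive algorithm does much better when $s$ is small.

**Theorem 7.** There is an absolute constant $c>0$ such that, for every integer $s\ge0$, every Boolean function can be computed with $\lceil n/2\rceil+s$ queries and success probability at least
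$$
\frac12+\frac{c}{\log\big(2+\sqrt n/(s+1)\big)}
$$
on every input.

The logarithm is the familiar cost of triangular truncation [17]. For even $n$ and $s=0$ it cannot be removed.

**Proposition 1.** For even $n$, there is a symmetric Boolean function whose worst-case success probability with $n/2$ queries is at most $1/2+O(1/\log n)$.

The proof evaluates a symmetrized sum of squares at a half-integer, an idea that goes back to Grigoriev [18].

## VIII. Proofs of the additional results

### A. Proof of Theorem 6

We use the following form of [16, Corollary 1.5]. If an orthogonal projection has all diagonal entries at most $\delta$, then for every $k$ its index set can be partitioned into $k$ parts whose principal submatrices have norm at most $(\sqrt\delta+k^{-1/2})^2$.

Suppose the inputs are partitioned into sets $B_j$ with $\|P_T[B_j]\|\le\lambda$. Let $f(x)$ be the index of the part containing $x$. Let $a_j(x)$ be the probability that a given $T$-query algorithm outputs $j$. As in Lemma 3, its average success probability is
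$$
\frac1N\sum_j\sum_{x\in B_j}a_j(x)\le\frac\lambda N\sum_j\sum_xa_j(x)=\lambda .
$$

The matrix of $P_T$ in the basis $(v_x)$ has diagonal entries $R_T$. Partitioning it into $k$ parts proves the second statement.

For the first statement, take $T=\lfloor n/2+c\sqrt n\rfloor$. For each parity class $E$, partition the projection $\Pi[E]$ of Lemma 2 into four parts. By (3), all eight parts satisfy
$$
\|P_T[B_j]\|\le\tfrac12+\tfrac12\big(\tfrac12+\sqrt\rho\big)^2 .
$$
The right side tends to $5/8<2/3$ as $\rho\to0$. Since $\rho\le3c$ for large $n$, a small enough $c$ works. ∎

### B. Proof of Theorem 7

Put $d=2s$ and $a_j=2^j(d+1)$. Let $J\ge0$ be least with $a_J\ge4\sqrt n$. Define
$$
\kappa(y)=\max\{-1,\min\{1,y\}\},\qquad \psi(y)=\kappa(y)-\kappa(y/2),
$$
and
$$
\sigma(k)=\sum_{j=0}^{J-1}\psi(k/a_j)+2\psi(k/a_J).
$$
The function $\sigma$ is odd. For $|k|\le4\sqrt n$ we have $2\psi(k/a_J)=\kappa(k/a_J)$, so the sum telescopes to $\sigma(k)=\kappa(k/(d+1))$. In particular,
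$$
1+\sigma(k)=0\qquad\text{for }-4\sqrt n\le k\le-d-1. \tag{9}
$$

The tent function $\Lambda(y)=\max\{0,1-|y|\}$ is the Fourier transform of a probability density, and $\psi(y)=\frac12(\Lambda(y-1)-\Lambda(y+1))$. Hence
$$
1+\sigma(k)=\int e^{ik\theta}\,d\mu(\theta)
$$
for a complex measure $\mu$ of total variation at most $J+3$.

Let $G$ be multiplication by $g=f\chi_{[n]}$, and put
$$
X(A,S)=\big(1+\sigma(|A|-|S|)\big)G(A,S).
$$
Multiplying the entries of a matrix by $e^{i\theta(|A|-|S|)}$ is a unitary conjugation. Thus $\|X\|\le J+3$.

Let $\Pi_0$ project onto the layers within $2\sqrt n$ of $n/2$. By (9), the matrix
$$
C=\frac{\Pi_0X\Pi_0}{J+3}
$$
is a contraction with delay $d$. Since $X-G$ is antisymmetric,
$$
(J+3)\langle v_x,Cv_x\rangle=\langle\Pi_0v_x,G\Pi_0v_x\rangle .
$$

Put $R=\|\Pi_0v_x\|^2$. Chebyshev's inequality gives $R\ge15/16$. Write $\Pi_0v_x=Rv_x+w$, where $w\perp v_x$ and $\|w\|^2=R-R^2$. Since $Gv_x=g(x)v_x$,
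$$
g(x)\langle\Pi_0v_x,G\Pi_0v_x\rangle\ge R^2-(R-R^2)>\tfrac45 .
$$

By Theorem 4, there is an algorithm with $\lceil n/2\rceil+s$ queries that succeeds on every input with probability at least
$$
\frac12+\frac{2}{5(J+3)} .
$$
Finally, $J+3=O\big(\log(2+\sqrt n/(s+1))\big)$. ∎

### C. Proof of Proposition 1

The weight of an input is its number of entries equal to $-1$. We use Blekherman's theorem, proved in [19]. Let $q$ be a real polynomial of degree at most $T\le n/2$. Then the average of $q^2$ over the inputs of weight $z$ has the form
$$
\sum_{j=0}^T\sigma_j(z)\prod_{i=0}^{j-1}(z-i)(n-z-i),
$$
where $\sigma_j$ is a sum of squares of univariate polynomials of degree at most $T-j$.

Take $T=n/2$ and $z_0=(n+1)/2$. Every product above is positive at $z_0$. For a $T$-query algorithm, the two output probabilities averaged over each weight are therefore polynomials of degree at most $n$ that are nonnegative at $z_0$. Their sum equals $1$ at $0,\dots,n$, and hence everywhere. So their difference $h$ satisfies $|h(z_0)|\le1$.

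Lagrange interpolation gives $h(z_0)=\sum_{w=0}^nc_wh(w)$, where
$$
\sum_wc_w=1,\qquad |c_w|=\frac{b\binom nw}{|z_0-w|}
$$
for some $b>0$ independent of $w$.

Moving away from $z_0$ in either direction, the numbers $c_w$ start positive, alternate in sign and decrease in absolute value. Thus
$$
1\le c_{n/2}+c_{n/2+1}\le4b\binom n{n/2}.
$$
For $|w-n/2|\le\sqrt n$, the coefficient $\binom nw$ is at least a constant multiple of $\binom n{n/2}$. It follows that $\sum_w|c_w|=\Omega(\log n)$.

Let $f$ equal $\operatorname{sign}(c_w)$ on the inputs of weight $w$. If the algorithm succeeds with probability at least $1/2+\beta$ on every input, then
$$
1\ge h(z_0)\ge2\beta\sum_w|c_w| .
$$
Hence $\beta=O(1/\log n)$. ∎
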